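# Sharp quantization for the planar Lane–Emden problem without blow-up analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that positive solutions of $-\Delta u=u^p$ in a planar domain, with $p\int|\nabla u|^2$ bounded, concentrate as $p\to\infty$ at finitely many interior points, each with height $\sqrt e$ and energy $8\pi e$. Everything follows from Green's formula and one Pohozaev identity, tested on two vector fields. The proof uses no rescaled limit, no Liouville equation, no elliptic estimate and no earlier result on the problem.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and let $\Delta=\partial_1^2+\partial_2^2$. For a sequence of exponents $p\to\infty$, let $u_p\in C^2(\overline\Omega)$ satisfy

$$
-\Delta u_p=u_p^p,\quad u_p>0\ \text{ in }\Omega,\qquad u_p=0\ \text{ on }\partial\Omega,\qquad p\int_\Omega|\nabla u_p|^2=O(1).\tag{1}
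$$

We extend $u_p$ by zero outside $\Omega$ and write $B(x,r)$ for open discs.

**Theorem.** *Along a subsequence, there are $n\ge1$ and distinct points $x_1,\dots,x_n\in\Omega$ such that*

$$
p\int_\Omega|\nabla u_p|^2\to 8\pi e\,n,\qquad\qquad \sup_{B(x_j,\delta)}u_p\to\sqrt e\quad\text{for every } j \text{ and every }\delta>0 .
$$

*Moreover, $u_p\to0$ locally uniformly in $\overline\Omega\setminus\{x_1,\dots,x_n\}$, and $pu_p^p\,dx\rightharpoonup8\pi\sqrt e\sum_j\delta_{x_j}$.*

In particular, the heights $m_j=\lim_{\delta\to0}\lim_{p\to\infty}\sup_{B(x_j,\delta)}u_p$ all equal $\sqrt e$. The statement thus contains Theorem 1.1 of Thizy [13].

### Previous results

For least-energy solutions, Ren and Wei [11] proved one-point concentration with energy $8\pi e$. Adimurthi and Grossi [1] proved that their height tends to $\sqrt e$, by rescaling to the Liouville equation $-\Delta U=e^U$.

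For general solutions of (1), De Marchis, Ianni and Pacella [7], building on [6], proved concentration at finitely many interior points, with limit energy $8\pi\sum m_j^2$ and $m_j\ge\sqrt e$. They conjectured that $m_j=\sqrt e$. This was proved independently by Thizy [13] and by De Marchis, Grossi, Ianni and Pacella [5].

These two proofs are the simplest I know of, and both start from the main theorem of [7]. Written out in full, each requires:

- the inductive extraction of bubbles, with the accompanying pointwise estimates [6];
- Harnack and elliptic estimates, and the Chen–Li classification [2], to identify the bubbles;
- the exclusion of boundary concentration, and decay estimates around each peak [7];
- a final computation of the height.

Bubble analysis has since been extended to equations with vanishing potentials [3] and to general sign-changing sequences [14].

### What is new

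The theorem is known; the proof is new. It replaces the first three items above by the two estimates of Lemma 2. These hold for every centre and at all scales, and are proved before anything is known about concentration.

The first estimate gives the $L^\infty$ bound, the finiteness of the concentration set and the absence of boundary concentration. The second says that the relation

$$(\text{mass})^2=8\pi\times\text{energy}$$

holds on average over every long logarithmic range of radii. At large radii it bounds the mass of a peak of height $m$ from above by $8\pi m$. At small radii it bounds the mass from below by the same number. So no classification theorem and no analysis of intermediate scales is needed.

Some ideas are borrowed. The symmetrization in Lemma 1 is the device used by Delort [4] and Schochet [12] for the Euler equations, and by Ohtsuka and Suzuki [10] for Liouville-type equations. Here it is applied to the zero extension of the solution, so that it also controls the boundary, and it is combined with a logarithmic cut-off. A crude lower bound for the mass near a maximum, like (11) below, is used by Kamburov and Sirakov [9]. The final computation of $\sqrt e$ follows the idea of [5, 13]. No result of these papers is used.

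## 2. Two uniform estimates

We drop the index $p$ from functions and take $p$ large. The constants $C$ and $O(1)$ do not depend on $p$, and in this section they do not depend on points or radii either. Let $\nu$ be the outer normal and $D=\operatorname{diam}\Omega$. Put

$$
v=pu,\qquad f=pu^p,\qquad g=\frac p{p+1}\,uf,\qquad h=-\partial_\nu v\ge0\ \text{ on }\partial\Omega .
$$

Then $-\Delta v=f$ and $\nabla g=f\nabla v$ in $\Omega$. Multiplying the equation by $u$ gives

$$
\int_\Omega g=\frac{p}{p+1}\;p\int_\Omega|\nabla u|^2\le C.\tag{2}
$$

Distinguishing $u\ge\frac12$ from $u<\frac12$ shows that $f\le4g+1$. Hence $\int_{\partial\Omega}h\,ds=\int_\Omega f\le C$. In the sense of distributions on all of $\mathbb R^2$,

$$
-\Delta v=\lambda:=f\,dx-h\,ds|_{\partial\Omega},\qquad|\lambda|(\mathbb R^2)\le C .
$$

**Lemma 1.** *Let $X:\mathbb R^2\to\mathbb R^2$ be Lipschitz, and set*

$$K(y,z)=\frac{(X(y)-X(z))\cdot(y-z)}{|y-z|^2},$$

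*so that $|K|\le\operatorname{Lip}X$. Then*

$$
\int_\Omega g\operatorname{div}X-\frac12\int_{\partial\Omega}h^2\,X\cdot\nu\,ds=\frac1{4\pi}\iint K\,d\lambda\,d\lambda.\tag{3}
$$

*Proof.* Let $q(w)=\frac12|\nabla w|^2\operatorname{div}X-\sum_{i,k}\partial_iX_k\,\partial_iw\,\partial_kw$. The product rule gives Rellich's identity

$$
q(w)=(X\cdot\nabla w)\Delta w-\operatorname{div}\Big((X\cdot\nabla w)\nabla w-\tfrac12|\nabla w|^2X\Big).\tag{4}
$$

Take $w=v$ and integrate over $\Omega$. We have $(X\cdot\nabla v)\Delta v=-X\cdot\nabla g$ in $\Omega$, while $g=0$ and $\nabla v=-h\nu$ on $\partial\Omega$. So the left side of (3) equals $\int q(v)$.

If instead $w\in C_c^\infty(\mathbb R^2)$, then $\nabla w(y)=\frac1{2\pi}\int\frac{y-z}{|y-z|^2}\Delta w(z)\,dz$. Integrating (4) and symmetrizing in $y,z$ gives

$$
\int q(w)=\int(X\cdot\nabla w)\Delta w=\frac1{4\pi}\iint K(y,z)\,\Delta w(y)\,\Delta w(z)\,dy\,dz .
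$$

Apply this to the mollifications $w=v_\varepsilon$ of $v$ and let $\varepsilon\to0$, with $p$ fixed. The left side tends to $\int q(v)$, since $\nabla v_\varepsilon\to\nabla v$ in $L^2(\mathbb R^2)$. The right side is $\frac1{4\pi}\iint K_\varepsilon\,d\lambda\,d\lambda$, where $K_\varepsilon$ is $K$ mollified in both variables. The $K_\varepsilon$ are uniformly bounded and tend to $K$ off the diagonal. The diagonal is $|\lambda|\otimes|\lambda|$-null because $\lambda$ has no atoms, so dominated convergence gives (3). ∎

Define the mass and the energy of a disc by

$$
M(x,r)=\int_{B(x,r)}f,\qquad E(x,r)=\int_{B(x,r)}g .
$$

Both are bounded by $C$, and are continuous and nondecreasing in $r$.

**Lemma 2.** *Uniformly in $p$, $x$, $a$ and $b$,*

$$
\int_0^DM(x,r)\,\frac{dr}r=2\pi p\,u(x)+O(1)\qquad\text{for }x\in\overline\Omega,\tag{A}
$$

$$
\int_a^b\big(M(x,r)^2-8\pi E(x,r)\big)\frac{dr}r=O(1)\qquad\text{for }0<a<b,\ \ B(x,b)\subset\Omega.\tag{B}
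$$

*Proof of (A).* Fix a Lipschitz field $X$ with $X=\nu$ on $\partial\Omega$. Then (3) gives $\int_{\partial\Omega}h^2\,ds\le C$. For $x\in\Omega$, Green's representation formula [8, §2.4] reads

$$
2\pi v(x)=\int_\Omega\log\frac D{|x-y|}\,f(y)\,dy-\int_{\partial\Omega}\log\frac D{|x-y|}\,h(y)\,ds(y).
$$

The logarithm is bounded in $L^2(\partial\Omega)$ uniformly in $x$, because $\partial\Omega\cap B(x,r)$ has length at most $Cr$. So the last integral is $O(1)$ by Cauchy–Schwarz. The other two terms are continuous in $x$, so their difference is $O(1)$ on all of $\overline\Omega$. By Fubini, the integral over $\Omega$ is the left side of (A).

*Proof of (B).* Translate so that $x=0$, and take

$$
X(y)=\phi(|y|)\,y,\qquad\phi(t)=\int_a^b\mathbf 1_{\{t<r\}}\frac{dr}r .
$$

This field is Lipschitz and vanishes on $\partial\Omega$. Since $|t\phi'(t)|\le1$, we have $|\operatorname{div}X-2\phi(|y|)|\le1$. For $0<|z|\le|y|$,

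$$
\big|X(y)-X(z)-\phi(|y|)(y-z)\big|=|z|\,\big|\phi(|y|)-\phi(|z|)\big|\le|z|\log\frac{|y|}{|z|}\le|y|-|z|\le|y-z| .
$$

As $K$ is symmetric, it follows that $|K(y,z)-\phi(\max\{|y|,|z|\})|\le1$. So (3) becomes

$$
8\pi\int\phi(|y|)\,g(y)\,dy=\iint\phi(\max\{|y|,|z|\})\,d\lambda(y)\,d\lambda(z)+O(1).
$$

By Fubini, the two integrals equal $\int_a^bE(0,r)\frac{dr}r$ and $\int_a^b\lambda(B(0,r))^2\frac{dr}r$. Finally, $\lambda(B(0,r))=M(0,r)$ for $r\le b$. ∎

## 3. Proof of the theorem

### Step 1. Concentration at finitely many interior points

Let $L=\max\{2,\|u\|_\infty\}$ and fix $0<\delta<\min\{1,D\}$. Split the integral in (A) at $r=L^{-p}$ and $r=\delta$. On the three pieces, bound $M(x,r)$ by $\pi r^2pL^p$, by $M(x,\delta)$ and by $C$, respectively. This gives

$$
2\pi u(x)\le M(x,\delta)\log L+C_\delta/p\qquad(x\in\overline\Omega).\tag{5}
$$

In particular $L\le C(1+\log L)$, so $L$ is bounded.

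Pass to a subsequence such that $f\,dx\rightharpoonup\mu$ as measures on $\overline\Omega$. By (5), there is a constant $c_0>0$, independent of $x$ and $\delta$, such that

$$
\limsup_{p\to\infty}\ \sup_{B(x,\delta)}u\le c_0\,\mu\big(\overline B(x,2\delta)\big).\tag{6}
$$

The set $S=\{x\in\overline\Omega:c_0\,\mu(\{x\})\ge1\}$ is finite. If $x\notin S$, the right side of (6) is less than $1$ for small $\delta$, so $f=pu^p\to0$ uniformly near $x$. Thus $\mu$ is supported on $S$. Using (6) again, we obtain

$$
u,\ f,\ g\to0\quad\text{locally uniformly in }\overline\Omega\setminus S.\tag{7}
$$

The set $S$ is not empty. Indeed, Poincaré's inequality gives $\int u^2\le C\int|\nabla u|^2\le C\|u\|_\infty^{p-1}\int u^2$, so $\|u\|_\infty\not\to0$.

If $x\in\partial\Omega$, then $u(x)=0$, and (A) gives $M(x,r)\log(D/r)\le C$ for $0<r<D$. Letting $p\to\infty$ and then $r\to0$ yields $\mu(\{x\})=0$. Hence $S=\{x_1,\dots,x_n\}\subset\Omega$ with $n\ge1$.

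### Step 2. Large radii: the mass is at most $8\pi m$

Fix $\xi\in S$. Choose $R>0$ so that $\overline B(\xi,2R)$ lies in $\Omega$ and contains no other point of $S$. Let $m_p=u(y_p)$ be the maximum of $u$ on this closed disc. Set $\gamma=\mu(\{\xi\})>0$, and pass to a subsequence such that

$$m_p\to m,\qquad E(\xi,2R)\to\beta .$$

We have $m\ge1$, since otherwise $f\to0$ uniformly near $\xi$. So $y_p\to\xi$ by (7), and $u\le m_p$ on $B(y_p,R)$ for large $p$.

From now on, write $M(r)=M(y_p,r)$ and $E(r)=E(y_p,r)$. By (7), $M(r)\to\gamma$ and $E(r)\to\beta$ for each fixed $r\in(0,R]$. Letting $p\to\infty$ in (B) gives $|\gamma^2-8\pi\beta|\log(R/a)\le C$ for every $a\in(0,R)$. Also $\beta\le m\gamma$, because $g\le m_pf$ on the disc. Therefore

$$
\gamma^2=8\pi\beta\qquad\text{and}\qquad\gamma\le8\pi m.\tag{8}
$$

### Step 3. Small radii: the mass is at least $8\pi m$

Define $\rho=\rho_p>0$ by $p\,m_p^p\,\rho^2=1$. Then

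$$
M(r)\le\pi r^2/\rho^2\qquad(0<r\le R).\tag{9}
$$

By (A), (9) and $M\le C$,

$$
2\pi p\,m_p\le C+C\log^+(R/\rho).\tag{10}
$$

So $\rho$ is exponentially small in $p$. In particular, $p\rho<R$ for large $p$.

Let $\bar u(r)$ be the mean of $u$ on $\partial B(y_p,r)$. The divergence theorem gives $-2\pi rp\,\bar u'(r)=M(r)$. By (9), $\bar u(r)\ge m_p-\frac1{4p}$ for $r\le\rho$. The inequalities of Jensen and Bernoulli now give

$$
M(\rho)\ge\pi\rho^2p\Big(m_p-\frac1{4p}\Big)^p=\pi\Big(1-\frac1{4pm_p}\Big)^p\ge\pi\Big(1-\frac1{4m_p}\Big)\ge1.\tag{11}
$$

Apply (B) with $a=\rho$ and $b=p\rho$. By the mean value theorem, there is $r_p\in[\rho,p\rho]$ such that

$$
M(r_p)^2=8\pi E(r_p)+O(1/\log p).
$$

Fix $t\in(0,m)$. The set $\{u\le t\}$ contributes to $M(r_p)$ at most

$$\pi(p\rho)^2\,p\,t^p=\pi p^2(t/m_p)^p\to0 .$$

Elsewhere $g\ge\frac p{p+1}tf$. Hence $E(r_p)\ge tM(r_p)-o(1)$, and so

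$$M(r_p)^2\ge8\pi t\,M(r_p)-o(1).$$

Divide by $M(r_p)$, which is at least $1$ by (11). Since $r_p\le p\rho$ and $t<m$ is arbitrary,

$$
\liminf_{p\to\infty}M(p\rho)\ge8\pi m.\tag{12}
$$

### Step 4. The height is $\sqrt e$

The function $M$ is nondecreasing, and $M(R)\to\gamma\le8\pi m$. So (12) forces

$$
\gamma=8\pi m\qquad\text{and}\qquad M(r)=8\pi m+o(1)\ \text{ uniformly for }r\in[p\rho,R].
$$

Insert this in (A) at $x=y_p$. By (9) and $M\le C$, the intervals $(0,\rho)$, $(\rho,p\rho)$ and $(R,D)$ together contribute $O(\log p)$. Thus

$$
2\pi p\,m_p=(8\pi m+o(1))\log\frac R{p\rho}+O(\log p),\qquad\text{where}\quad\log\frac R{p\rho}=\frac p2\log m_p+O(\log p).
$$

Dividing by $p$ and passing to the limit gives $2\pi m=4\pi m\log m$. With (8), we conclude that

$$
m=\sqrt e,\qquad\gamma=8\pi\sqrt e,\qquad\beta=\frac{\gamma^2}{8\pi}=8\pi e .
$$

After finitely many extractions, this holds at every point of $S$. Hence $\mu=8\pi\sqrt e\sum_j\delta_{x_j}$. By (2) and (7), $p\int_\Omega|\nabla u|^2\to8\pi e\,n$. By (7) again, $\|u\|_\infty\to\sqrt e$. Finally, for each $\xi\in S$ and $\delta>0$, we have $m_p\le\sup_{B(\xi,\delta)}u\le\|u\|_\infty$ for large $p$, so this supremum tends to $\sqrt e$. The theorem is proved. ∎

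## References

1. Adimurthi, M. Grossi, *Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity*, Proc. Amer. Math. Soc. 132 (2004), 1013–1019.
2. W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.
3. Z. Chen, H. Li, *Energy quantization of the two dimensional Lane–Emden equation with vanishing potentials*, arXiv:2310.05162.
4. J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991), 553–586.
5. F. De Marchis, M. Grossi, I. Ianni, F. Pacella, *$L^\infty$-norm and energy quantization for the planar Lane–Emden problem with large exponent*, Arch. Math. 111 (2018), 421–429; arXiv:1802.03432.
6. F. De Marchis, I. Ianni, F. Pacella, *Asymptotic analysis and sign-changing bubble towers for Lane–Emden problems*, J. Eur. Math. Soc. 17 (2015), 2037–2068.
7. F. De Marchis, I. Ianni, F. Pacella, *Asymptotic profile of positive solutions of Lane–Emden problems in dimension two*, J. Fixed Point Theory Appl. 19 (2017), 889–916; arXiv:1607.05659.
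8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
9. N. Kamburov, B. Sirakov, *Uniform a priori estimates for positive solutions of the Lane–Emden equation in the plane*, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1802.00843.
10. H. Ohtsuka, T. Suzuki, *Palais–Smale sequence relative to the Trudinger–Moser inequality*, Calc. Var. Partial Differential Equations 17 (2003), 235–255.
11. X. Ren, J. Wei, *On a two-dimensional elliptic problem with large exponent in nonlinearity*, Trans. Amer. Math. Soc. 343 (1994), 749–763; and *Single-point condensation and least-energy solutions*, Proc. Amer. Math. Soc. 124 (1996), 111–120.
12. S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995), 1077–1104.
13. P.-D. Thizy, *Sharp quantization for Lane–Emden problems in dimension two*, Pacific J. Math. 300 (2019), 491–497; arXiv:1802.01931.
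14. K. Wang, J. Wei, K. Wu, H. Zhao, *On bubble tree convergence in the two-dimensional Lane–Emden problem*, arXiv:2612.16443.
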